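\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist{noitemsep,topsep=\smallskipamount}

\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\let\leq\leqslant
\let\geq\geqslant

\title{Crossing-Critical Graphs Have Subquadratic Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $k$-crossing-critical graph has pathwidth $O(k^{3/2}\log k)$.
The best published bound, due to Hliněný (2003), is $2^{O(k^3\log k)}$, and the best known lower bound is linear in $k$.

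The proof rests on a redrawing argument that tolerates crossings.
In an optimal drawing, every crossing-free disc of large pathwidth contains a smaller disc of almost the same pathwidth with the following property.
If another drawing has only $m$ crossings on the edges between the two discs, then the smaller disc can be restored to its crossing-free state at the price of $O(m^2)$ new crossings.
\end{abstract}

\section{Introduction}

The crossing number $\crn(G)$ of a graph $G$ is the least number of crossings in a drawing of $G$ in the plane.
A graph is \emph{$k$-crossing-critical} if its crossing number is at least $k$ while all its proper subgraphs have crossing number less than $k$.
For $k=1$, these minimal obstructions are the subdivisions of $K_5$ and $K_{3,3}$.
For every $k\geq2$, infinitely many of them are $3$-connected \cite{Kochol,Siran}, and for large $k$ they can have vertices of arbitrarily large degree~\cite{DM}.

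Nevertheless, crossing-critical graphs are thin.
Geelen, Richter, and Salazar~\cite{GRS} proved that their treewidth is bounded in terms of $k$, and Salazar and Thomas conjectured the same for pathwidth (see~\cite{GRS}).
Hliněný~\cite{Hl03} proved the conjecture with the bound $2^{O(k^3\log k)}$.
His theorem underlies the structural description of crossing-critical graphs by Dvořák, Hliněný, and Mohar~\cite{DHM}.
The best known constructions have pathwidth linear in $k$~\cite{Hl02}, and we know of no published work that narrows this exponential gap.
We show that the pathwidth is polynomial, and in fact subquadratic, in $k$.

\begin{theorem}
\label{thm1}
For\/ $k\geq2$, every\/ $k$-crossing-critical graph has pathwidth\/ $O(k^{3/2}\log k)$.
\end{theorem}

We do not determine the exact order of growth (see Section~\ref{sec:open}).

Hliněný's proof excludes subdivisions of a complete binary tree of height $O(k^3\log k)$, and the exponential appears when this is turned into a bound on pathwidth.
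Groenland, Joret, Nadara, and Walczak~\cite{GJNW} showed that pathwidth is $O(th)$ when treewidth is less than $t$ and the excluded tree has height $h$.
With our Corollary~\ref{cor:tw}, this would give $O(k^4\log k)$.
However, even linear bounds on both $t$ and $h$ would only lead to $O(k^2)$.

Call a graph $G$ \emph{critical} if $\crn(G-e)<\crn(G)$ for every edge $e$.
A $k$-crossing-critical graph is critical, and its crossing number is $O(k)$ by a theorem of Richter and Thomassen~\cite{RT}.
(Their bound $\frac52k+16$ was recently lowered to $\frac32k+O(1)$ by Choi, Gauci, Hliněný, Masařík, and Wesolek~\cite{CGHMW}.)
Hence Theorem~\ref{thm1} follows from the next statement.

\begin{theorem}
\label{thm2}
Every critical graph with crossing number\/ $c\geq1$ has pathwidth\/ $O(c^{3/2}\log 2c)$.
\end{theorem}

Here is the plan of the proof.
Fix an optimal drawing $D$ of $G$ and, for each edge $e$, a drawing $D_e$ of $G-e$ with fewer crossings.
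For a disc without crossings of $D$, let $M$ be the maximum, over the edges $e$ in the disc, of the number of times the edges of the disc are crossed in $D_e$.
Losing $O(c\log 2c)$ in pathwidth, we pass to a smaller disc for which $M$ is smaller by $\Omega(\sqrt M)$.
This can happen only $O(\sqrt c)$ times.

The decrease comes from Lemma~\ref{lem:main}: if $D_e$ has only $m$ crossings on the edges between the two discs, then it has $O(m^2)$ crossings on the edges of the smaller one.
The lemma requires that the smaller disc cannot be approached cheaply from two distant parts of the boundary of the larger one.
Planarity arranges the subgraphs that can be approached in this way along few linear sequences, so avoiding them costs little pathwidth (see Section~\ref{sec:shrink}).

Our redrawing tool, Lemma~\ref{lem:graft}, joins two known techniques.
Gluing drawings along an uncrossed cycle is the usual way to exclude nested structures from crossing-critical graphs \cite{DHM,GRS,HST,Hl03}.
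Routing the edges of a cut along paths of an erased subgraph is used, for example, in \cite{BCL,CGHMW}.

\section{Preliminaries and Tools}

\subsection{Basic Definitions}

Graphs are finite and loopless, and they may have parallel edges.
Treewidth and pathwidth have their usual meaning and are denoted by $\tw$ and $\pw$.
Let $R$ be a set of vertices of a graph $G$.
We call $R$ \emph{connected} if $G[R]$ is non-empty and connected.
We write $N(R)$ for the set of vertices outside $R$ with a neighbor in $R$, and $E(R)$ for the set of edges with at least one end in $R$.
We put $\pw(R)=\pw(G[R])$ and $\pw(\emptyset)=-1$.

Drawings are on the sphere, all curves are piecewise linear, and every crossing is a transversal intersection of exactly two edges.
A subgraph or a set of edges is \emph{uncrossed} if none of its edges takes part in a crossing.

The crossing number is additive over blocks.
So in a critical graph with crossing number $c$, every block with an edge is critical and non-planar.
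There are at most $c$ such blocks and fewer than $c$ cutvertices, which can be added to every bag of a path decomposition.
It therefore suffices to prove Theorem~\ref{thm2} for $2$-connected graphs.

For the rest of the paper, $G$ is a $2$-connected critical graph with $\crn(G)=c\geq1$, $D$ is a drawing of $G$ with $c$ crossings, and $D_e$ is a drawing of $G-e$ with fewer than $c$ crossings, for each edge $e$.
Topological notions refer to $D$ unless another drawing is named.

\subsection{Combining Drawings}

The next lemma takes the edges of $E(W)$ from one drawing and all other edges from another.

\begin{lemma}
\label{lem:graft}
Let\/ $\Gamma$ be a drawing of a graph\/ $H$, let\/ $\Gamma'$ be a drawing of\/ $H-e$, and let\/ $C$ be a cycle of\/ $H-e$ that is uncrossed in both.
Let\/ $Q$ be either\/ $C$ or a possibly empty subpath of\/ $C$ that misses a vertex of\/ $C$.
Let\/ $W$ be a connected set of vertices of\/ $H-V(C)$ with\/ $e\notin E(W)$, and let\/ $\delta$ be the set of edges from\/ $W$ to vertices outside\/ $W\cup V(Q)$.
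Assume that
\begin{enumerate}[label=\upshape(\arabic*)]
\item in\/ $\Gamma$, no edge of\/ $E(W)$ crosses an edge outside\/ $E(W)$, and
\item for every edge of\/ $\delta$, its end outside\/ $W$ is joined to\/ $C-V(Q)$ by a path in\/ $H-e-(W\cup V(Q))$ that is crossed at most\/ $m$ times in\/ $\Gamma'$.
\end{enumerate}
Then\/ $H$ has a drawing in which the edges outside\/ $E(W)$ have the same crossings as in\/ $\Gamma$, and the number of crossings between edges of\/ $E(W)$ exceeds their number in\/ $\Gamma'$ by at most\/ $m|\delta|+\binom{|\delta|}{2}$.
\end{lemma}

\begin{proof}
Let $S=N(W)\cap V(Q)$, and stop each path from (2) at its first vertex on $C$.
Note that $\delta=\emptyset$ if $Q=C$.

By (1), the set $W$ and its incident edges lie in a single face of the drawing of $H-W$ given by $\Gamma$.
Replace them with a point $w$ in this face, joined by uncrossed arcs to the vertices of $S$ and to the outer end of each edge of $\delta$.
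The arcs to $S$ leave $w$ in the cyclic order of $S$ on $C$, and they divide one side of $C$ into sectors.
An arc for an edge of $\delta$, followed by its path from (2), stays in one sector and ends in $C-V(Q)$.
Hence all these arcs lie in the sector whose boundary contains $C-V(Q)$.

Remove a small open disc around $w$, and pull the vertices of $S$ along their arcs to its boundary.
We obtain a drawing of $H-W$ in a closed disc $\Omega$, with the same crossings as before.
The vertices of $S$ lie on $\partial\Omega$ in their cyclic order on $C$, and the arcs for $\delta$ end on the segment of $\partial\Omega-S$ that corresponds to $C-V(Q)$.

Now take $\Gamma'$, erase everything except $C$ and the edges of $E(W)$, and prolong each edge of $\delta$ along the trace of its path from (2).
Each prolongation crosses $E(W)\setminus\delta$ at most $m$ times.
Since $W$ is connected and $C$ is uncrossed, all these curves lie on one side of $C$.
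Erase the edges of $C$ and place $\Omega$ on the other side, matching the vertices of $S$ and the segment just mentioned.
Continue the prolonged edges along that segment to their arcs in $\Omega$, so that they cross only one another there.
Finally, remove the self-crossings of the edges of $\delta$, and whenever two of them cross twice, exchange their parts between the two crossings.
This does not increase the total number of their crossings with other edges, and it leaves at most $\binom{|\delta|}{2}$ crossings within $\delta$.
\end{proof}

\subsection{Nested Cycles and Treewidth}

Disjoint cycles $C_1,\ldots,C_n$ are \emph{nested} if $C_j$ separates $C_{j-1}$ from $C_{j+1}$ on the sphere for $1<j<n$.

\begin{lemma}
\label{lem:nest}
There are no\/ $30c$ nested cycles of\/ $G$ that are uncrossed in\/ $D$.
\end{lemma}

\begin{proof}
Suppose $C_1,\ldots,C_n$ are such cycles, where $n=30c$.
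Let $x_j$ be the number of crossings of $D$ in the annulus between $C_j$ and $C_{j+1}$.
Call an interval $I\subseteq\{1,\ldots,n-1\}$ \emph{dense} if $\sum_{j\in I}x_j>|I|/10$.
The union of all dense intervals can be covered by dense intervals so that no index is covered three times, and hence it has at most $20c$ elements.
Choose an index $i$ in no dense interval with $3c+2\leq i\leq n-3c-2$, and let $e$ be an edge of $C_i$.

Let $a$ be the largest index with $2\leq a<i$ such that $C_a$ is uncrossed in $D_e$ and $x_{a-1}=0$.
Let $b$ be the smallest index with $i<b<n$ such that $C_b$ is uncrossed in $D_e$ and $x_b=0$.
Both exist, because fewer than $2c$ of the cycles are crossed in $D_e$ and at most $c$ of the numbers $x_j$ are positive.
Put $x=x_a+\cdots+x_{b-1}$, so that $b-a\geq10x$.
By the choice of $a$ and $b$, at least $b-a-2-x$ of the cycles $C_{a+1},\ldots,C_{b-1}$ are crossed in $D_e$.
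This number is at least $2x$ if $x\geq1$.
Hence at least $x$ crossings of $D_e$ involve these cycles.

Let $W_a$ be the vertex set of the component of $G-V(C_a)$ containing $C_{a-1}$, and define $W_b$ similarly from $C_b$ and $C_{b+1}$.
Since $x_{a-1}=x_b=0$, each crossing of $D$ other than the $x$ counted above involves two edges of $E(W_a)$ or two edges of $E(W_b)$.
Apply Lemma~\ref{lem:graft} with $\Gamma=D$, $\Gamma'=D_e$, $Q=C_a$, and $W=W_a$.
Then apply it to the resulting drawing with $\Gamma'=D_e$, $Q=C_b$, and $W=W_b$.
The final drawing of $G$ has $x$ crossings from $D$, and its other crossings are at most as many as those of $D_e$ within $E(W_a)$ and within $E(W_b)$.
So it has no more crossings than $D_e$, a contradiction.
\end{proof}

Let $G^\times$ be the plane graph obtained from $D$ by placing a vertex at every crossing.
Its \emph{radial graph} is the plane graph with the vertices of $G^\times$ and a new vertex in each face, joined to the vertices on that face.

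\begin{corollary}
\label{cor:tw}
The radial graph of\/ $G^\times$ has diameter\/ $O(c)$, and\/ $\tw(G)=O(c)$.
\end{corollary}

\begin{proof}
Suppose vertices $u$ and $v$ of $G^\times$ are at distance more than $2n$ in the radial graph.
For $1\leq i\leq n$, consider the union of the closed faces at distance less than $2i$ from $u$.
Its frontier contains a cycle separating $u$ from $v$, and all vertices of this cycle are at distance exactly $2i$ from $u$.
These $n$ cycles are nested, and at most $c$ of them contain a crossing.
Thus $n<31c$ by Lemma~\ref{lem:nest}.

The union of $G^\times$ and its radial graph is planar and has radius $O(c)$.
A planar graph of radius $r$ has treewidth at most $3r+1$~\cite{RS}, so $\tw(G^\times)=O(c)$.
Deleting the at most $4c$ ends of crossed edges from $G$ leaves a subgraph of $G^\times$.
\end{proof}

From now on, let $t=\tw(G)+1=O(c)$.

\section{Shrinking a Region}
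\label{sec:shrink}

\subsection{Pieces}

Let $R\subseteq V(G)$.
An \emph{$\ell$-piece} of $R$ is a connected or empty set $B\subseteq R$ such that
\[\pw(B)\geq\pw(R)-\ell\qquad\text{and}\qquad|N(B)\cap R|\leq\ell.\]
An $\ell'$-piece of an $\ell$-piece of $R$ is an $(\ell+\ell')$-piece of $R$.
We need two ways of finding pieces.
The first one uses connected tree decompositions \cite{FN} and the method of combining path decompositions from \cite[Lemma~2.3]{GJNW}.

\begin{lemma}
\label{lem:mark}
If\/ $R$ is connected and\/ $\emptyset\neq Z\subseteq R$, then\/ $R$ has an\/ $O(t\log 2|Z|)$-piece\/ $B$ such that\/ $Z$ is contained in a single component of\/ $G[R\setminus B]$.
\end{lemma}

\begin{proof}
By a theorem of Fraigniaud and Nisse~\cite{FN} (see also \cite[Lemma~3.2]{GJNW}), $G[R]$ has a tree decomposition with bags of size at most $t$ such that, for every edge of the tree, the union of the bags on either side is connected.
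For each vertex of $Z$, choose a node whose bag contains it.
Let $T$ be the minimal subtree containing the chosen nodes, and let $U$ be the union of its bags.
As $T$ has at most $|Z|$ leaves, it has a path decomposition of width $O(\log 2|Z|)$.
Replacing each node by its bag gives a path decomposition of $G[U]$ of width $O(t\log 2|Z|)$.

For each component of $G[R\setminus U]$, there is an edge $xy$ of the tree with $x\in V(T)$ and $y\notin V(T)$ such that the component meets only bags on the side of $y$.
Its neighbors in $R$ belong to the bag of $x$, and hence to one bag of our path decomposition.
Insert an optimal path decomposition of the component next to that bag, adding that bag to all the inserted ones.
This shows that the vertex set $B$ of a component of largest pathwidth is an $O(t\log 2|Z|)$-piece of $R$.
The union of the bags on the side of $x$ is connected, contains $Z$, and avoids $B$.
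If $U=R$, take $B=\emptyset$.
\end{proof}

Suppose that $G[R]$ is uncrossed and lies in the interior of a closed disc $\Delta$.
A \emph{probe} for $R$ is a tree drawn in $\Delta$ that meets $\partial\Delta$ exactly in its root, meets $R$ only in its leaves, and meets the edges of $G[R]$ only by crossing them.
Several leaves may lie at the same vertex.
The probe \emph{touches} the vertices of $R$ at its leaves, and we require that it touch both ends of every edge of $G[R]$ that it crosses.
It has \emph{depth} at most $m$ if each arc from the root to a leaf crosses $G[R]$ at most $m$ times.
Probes are \emph{disjoint} if they have no common point outside $R$.
After shortening some branches, disjoint probes for $R$ are also disjoint probes for any subset of $R$.

\begin{lemma}
\label{lem:probe}
Given\/ $n\geq1$ disjoint probes of depth at most\/ $m$, the set\/ $R$ has an\/ $O((t+m)\log 2n)$-piece that is touched by at most one of them.
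\end{lemma}

\begin{proof}
Split the probes into two groups of nearly equal size whose roots lie on two disjoint arcs of $\partial\Delta$.
Let $U$ and $U'$ be the sets of vertices touched by the two groups, and put $q=2t+4m+1$.
It suffices to find a $4q$-piece of $R$ that misses $U$ or $U'$, since we can then repeat the argument with the remaining group.

Take a largest family $P_1,\ldots,P_r$ of disjoint $U$--$U'$ paths in $G[R]$.
As usual, such a path meets $U$ only in its first vertex and $U'$ only in its last, so no probe crosses it.
Extend each $P_i$ at both ends, within a probe of the respective group, to an arc $\gamma_i$ between two points of $\partial\Delta$.
Two of these arcs share at most an initial and a final segment, so we may number them from left to right.
Let $\Lambda_i$ be the set of vertices of $R$ on $\gamma_i$ or to its left.
For $\Lambda\subseteq R$, let $\bd(\Lambda)$ be the set of vertices of $\Lambda$ with a neighbor in $R\setminus\Lambda$.
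With $\Lambda_0=\emptyset$, we have
\begin{equation}
\label{eq:nested}
\Lambda_{i-1}\subseteq\Lambda_i,\qquad V(P_i)\subseteq\Lambda_i\setminus\Lambda_{i-1},\qquad|\bd(\Lambda_i)\setminus V(P_i)|\leq2m.
\end{equation}

Let $i\geq1$ and $j=i+q-1\leq r$.
We claim that $G[\Lambda_j]$ has no $q$ disjoint paths from $\Lambda_i$ to $\bd(\Lambda_j)$.
Suppose it has.
Each of them meets all of $\bd(\Lambda_i),\ldots,\bd(\Lambda_j)$, so by \eqref{eq:nested} each of $P_i,\ldots,P_j$ meets all but at most $2m$ of them.
Let $X$ be any set of at most $t$ vertices.
As $q>t+4m$, those of $P_i,\ldots,P_j$ that avoid $X$ lie in a single component $C_X$ of $G-X$.
As $q>2t$, the components $C_X$ pairwise intersect.
By the Helly property of subtrees, some bag $X$ of an optimal tree decomposition of $G$ meets all of them.
But $X$ misses $C_X$, which proves the claim.

By Menger's theorem, some set $X$ of fewer than $q$ vertices separates $\Lambda_i$ from $\bd(\Lambda_j)$ in $G[\Lambda_j]$.
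Let $J$ consist of $X$ and the vertices reachable from $\Lambda_i\setminus X$ in $G[\Lambda_j]-X$.
Then $\Lambda_i\subseteq J\subseteq\Lambda_j$ and $\bd(J)\subseteq X$.
Doing this for $j=q,2q,\ldots$, we obtain sets
\[\emptyset=J_0\subseteq J_1\subseteq\cdots\subseteq J_s=R\]
such that $|\bd(J_h)|<q$ and each difference $J_h\setminus J_{h-1}$ meets fewer than $2q$ of the paths $P_1,\ldots,P_r$.
By the maximality of $r$ and Menger's theorem, some set $Y_h\subseteq J_h\setminus J_{h-1}$ of fewer than $2q$ vertices meets all $U$--$U'$ paths in $G[J_h\setminus J_{h-1}]$.

Put $X_h=\bd(J_{h-1})\cup\bd(J_h)\cup Y_h$ and $G_h=G[J_h\setminus(J_{h-1}\cup X_h)]$.
Add $X_h$ to all bags of an optimal path decomposition of $G_h$, and concatenate the results for $h=1,\ldots,s$.
This is a path decomposition of $G[R]$, because a vertex of $J_h\setminus J_{h-1}$ belongs to an initial segment of the sequence $\bd(J_h),\bd(J_{h+1}),\ldots$
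All neighbors of $V(G_h)$ in $R$ belong to $X_h$, and $|X_h|<4q$.
So a component of largest pathwidth among those of $G_1,\ldots,G_s$, or the empty set if there is none, gives a $4q$-piece.
It misses $U$ or $U'$ by the choice of $Y_h$.
\end{proof}

\subsection{Regions}

Let $\Delta$ be a closed disc that contains no crossing of $D$ and whose boundary meets $D$ only in vertices.
Let $V(\Delta)$ be the set of vertices in its interior.
We call $\Delta$ a \emph{region} if $V(\Delta)$ is connected, the edges drawn in $\Delta$ are exactly those of $E(V(\Delta))$, and the vertices on $\partial\Delta$ are exactly those of $N(V(\Delta))$.
We abbreviate the last two sets to $E(\Delta)$ and $N(\Delta)$, and we put $\pw(\Delta)=\pw(V(\Delta))$.
Since $G$ is $2$-connected and its crossed edges lie outside $\Delta$, we have $|N(\Delta)|\geq2$.
The open arcs of $\partial\Delta-N(\Delta)$ are the \emph{sides} of $\Delta$.

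\begin{lemma}
\label{lem:hull}
Let\/ $B$ be a connected set such that\/ $E(B)$ is uncrossed and all crossings of\/ $D$ lie in one face\/ $\varphi$ of the plane graph formed by\/ $E(B)$.
Then there is a region\/ $\Delta$ with\/ $B\subseteq V(\Delta)$ and\/ $N(\Delta)\subseteq N(B)$, whose boundary follows that of\/ $\varphi$ arbitrarily closely, such that
\begin{enumerate}[label=\upshape(\arabic*)]
\item every side of\/ $\Delta$ is joined to a vertex of\/ $B$ by an arc in\/ $\Delta$ that otherwise avoids\/ $D$, and
\item no path of\/ $G-B$ drawn in\/ $\Delta$ joins two distinct vertices of\/ $N(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
No vertex of $N(B)$ is a cutvertex of the graph formed by $E(B)$, so each occurs at most once on the boundary walk of $\varphi$.
Follow this walk closely inside $\varphi$, passing through its vertices from $N(B)$.
This gives a simple closed curve that meets $D$ only in these vertices.
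Let $\Delta$ be the closed disc that it bounds on the side of $B$.
The walk visits $B$ between any two consecutive vertices from $N(B)$, which gives~(1).
A path as in (2) would cut $\Delta$ into two parts, each containing a side and hence a vertex of $B$.
This is impossible, as $B$ is connected.

By (2), every edge in $\Delta$ has an end in $V(\Delta)$.
A component of $G[V(\Delta)]$ not containing $B$ would have two neighbors on $\partial\Delta$ by $2$-connectivity, again contrary to (2).
So $\Delta$ is a region.
\end{proof}

\begin{lemma}
\label{lem:start}
For some\/ $\ell=O(c\log 2c)$, either\/ $\pw(G)<\ell$ or there is a region\/ $\Delta$ with\/ $\pw(\Delta)\geq\pw(G)-\ell$ and\/ $|N(\Delta)|\leq\ell$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:tw}, the radial graph has a subtree $\Xi$ with $O(c^2)$ vertices that contains all crossings.
Apply Lemma~\ref{lem:mark} to $V(G)$, with $Z$ consisting of the vertices of $G$ on $\Xi$ and the ends of all crossed edges.
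For the resulting piece $R$, the set $E(R)$ is uncrossed and meets $\Xi$ only in vertices of $N(R)$.

The complement of a thin open neighborhood of $\Xi$ is a closed disc with $G[R]$ in its interior.
Each edge from $\Xi$ to $R$ leaves $\Xi$ in one of its $O(c^2)$ angles, that is, between two consecutive edges of $\Xi$ at a vertex.
The edges in one angle, with their initial parts merged, form a probe of depth $0$.
Lemma~\ref{lem:probe} gives a piece $B$ of $R$ whose edges to $\Xi$ all use the same angle.
It is an $O(c\log 2c)$-piece of $V(G)$, so we are done if it is empty.
Otherwise, $\Xi$ lies in one face of the graph formed by $E(B)$, except possibly for one vertex of $N(B)$, and we apply Lemma~\ref{lem:hull}.
\end{proof}

\subsection{Successors}

A \emph{route} is a curve that avoids the vertices of $G$, except possibly at its ends.
Its \emph{length} is the number of times it crosses edges of $G$.
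Let $\Delta'\subseteq\Delta$ be regions, and let $m\geq0$ be an integer.
A side of $\Delta$ is \emph{active} if some route in $\Delta$ of length at most $m$ joins it to a side of $\Delta'$.
We call $\Delta'$ an \emph{$m$-successor} of $\Delta$ if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The set $\partial\Delta\cap\partial\Delta'$ is empty or consists of one vertex.
\item\label{S2} Some connected subset of $V(\Delta)\setminus V(\Delta')$ contains a neighbor of every vertex of $N(\Delta)$.
\item\label{S3} Every active side is joined to every other active side, and to the vertex in $\partial\Delta\cap\partial\Delta'$ if there is one, by a route in $\Delta\setminus\inte\Delta'$ of length at most $4m$.
\end{enumerate}

\begin{lemma}
\label{lem:successor}
Let\/ $\Delta$ be a region, let\/ $n=|N(\Delta)|$, and let\/ $0\leq m\leq c$.
For some\/ $\ell=O(c\log cn)$, either\/ $\pw(\Delta)<\ell$ or\/ $\Delta$ has an\/ $m$-successor\/ $\Delta'$ with\/ $\pw(\Delta')\geq\pw(\Delta)-\ell$ and\/ $|N(\Delta')|\leq n+\ell$.
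\end{lemma}

\begin{proof}
Call the sides of $\Delta$ and the vertices of $N(\Delta)$ \emph{gates}.
For each pair of gates that can be joined by a route in $\Delta$ of length at most $4m$, fix one such route.
Let $Z\subseteq V(\Delta)$ consist of one neighbor of each vertex of $N(\Delta)$ and of the ends in $V(\Delta)$ of all edges crossed by the fixed routes.
Thus $|Z|=O(cn^2)$.
We pass to a piece three times.

First, apply Lemma~\ref{lem:mark} to $V(\Delta)$ and $Z$.

Second, for each $v\in N(\Delta)$, regard the edges of $E(\Delta)$ at $v$ as a probe of depth $0$ with root $v$.
Lemma~\ref{lem:probe} gives a piece with at most one neighbor in $N(\Delta)$.

Third, call the components of $\Delta\setminus D$ \emph{cells}, and call two cells adjacent if they lie on opposite sides of an edge.
Distinct sides of $\Delta$ lie in distinct cells, as they are separated by a path through $V(\Delta)$.
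Run a breadth-first search to depth $m$ from all these cells at once.
This gives a forest with one tree for each side.
Draw each tree from a point on its side, with a node in each of its cells and with each tree edge crossing the corresponding edge of $G$ once.
Add branches from each node to all vertices of $V(\Delta)$ incident with its cell.
The trees are now probes of depth at most $m$.
For each $v\in N(\Delta)$, add the probe formed by the edges of $E(\Delta)$ at $v$ that no tree crosses.
These $2n$ probes are disjoint, and we apply Lemma~\ref{lem:probe} once more.

The outcome is an $O(c\log cn)$-piece $B$ of $V(\Delta)$, and we may assume that $B\neq\emptyset$.
Let $\Delta'\subseteq\Delta$ be the region given by Lemma~\ref{lem:hull} for the face $\varphi$ containing the exterior of $\Delta$.
The fixed routes cross no edge of $E(B)$, since $B\cap Z=\emptyset$.
So we can choose $\partial\Delta'$ close enough to $E(B)$ for the fixed routes that start on sides of $\Delta$ to avoid $\inte\Delta'$.
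The bounds on $\pw(\Delta')$ and $|N(\Delta')|$ are immediate, and the second step gives \ref{S1}.

By the first step, $G-B$ contains a tree drawn in $\Delta$ whose set of leaves is $N(\Delta)$.
By Lemma~\ref{lem:hull}~(2), no path between two of its leaves enters $V(\Delta')$.
Its non-leaf vertices therefore form a set as in \ref{S2}.

For \ref{S3}, let $b$ be an active side.
By Lemma~\ref{lem:hull}~(1), a route of length at most $m$ leads from $b$ to a cell incident with a vertex of $B$.
This cell belongs to a tree of the forest, and that tree is the unique probe of the third step that touches $B$.
Let $a$ be the side where it is rooted.
Then $a$ does not depend on $b$, and a route of length at most $2m$ joins $a$ to $b$.
If $v\in\partial\Delta\cap\partial\Delta'$, then $v$ has an edge to $B$.
The probe rooted at $v$ does not touch $B$, so this edge is crossed by a tree, which then touches $B$ and is rooted at $a$.
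Hence a route of length at most $m$ joins $a$ to $v$.
It follows that we have fixed a route for every pair of gates in \ref{S3}, and this route is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

For edges $e$ and $g$, let $\crn_e(g)$ be the number of crossings on $g$ in $D_e$, with $\crn_e(e)=0$.
For a region $\Delta$, put
\[\mu_e(\Delta)=\sum_{g\in E(\Delta)}\crn_e(g).\]
The theorem is obtained by iterating the following lemma.

\begin{lemma}
\label{lem:main}
Let\/ $m\geq0$, let\/ $\Delta_0,\ldots,\Delta_7$ be regions, each an\/ $m$-successor of the previous one, and let\/ $e\in E(\Delta_7)$.
If\/ $\mu_e(\Delta_0)-\mu_e(\Delta_7)\leq m$, then\/ $\mu_e(\Delta_7)<99m^2$.
\end{lemma}

For $m=0$, the lemma says that its hypothesis cannot hold.
We prove it in the next two subsections, where the regions and the edge $e$ are fixed and satisfy the hypothesis.

\subsection{Finding a Barrier}

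For $1\leq i\leq7$, let $L_i\subseteq V(\Delta_{i-1})\setminus V(\Delta_i)$ be a set as in \ref{S2}.
Let $z$ be the vertex in $\partial\Delta_2\cap\partial\Delta_3$.
If there is none, $z$ is to be ignored below.
Choose $i\in\{1,2\}$ with $z\notin L_i$, and let $W_0$ be the vertex set of the component of $G-V(\Delta_2)-z$ that contains $L_i$.
Then $W_0$ lies outside $\Delta_3$.
Moreover,
\begin{equation}
\label{eq:outside}
V(G)\setminus(V(\Delta_0)\cup\{z\})\subseteq W_0.
\end{equation}
Indeed, each vertex on the left has a path to $L_i$ in $G-z$.
This path reaches $N(\Delta_{i-1})$ before entering $V(\Delta_{i-1})$, and every vertex of $N(\Delta_{i-1})$ has a neighbor in $L_i$.

Let $A=\Delta_3\setminus\inte\Delta_6$.
This is an annulus, possibly pinched at one vertex.
Call an edge drawn in $A$ \emph{dirty} if it is crossed in $D_e$.
There are at most $m$ dirty edges.
Let $K$ be the plane graph formed by all vertices in $A$ and all edges in $A$ that are not dirty.

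\begin{claim}
\label{claim:barrier}
There are a subgraph\/ $Q$ of\/ $K$ and a set\/ $\delta$ of at most\/ $9m$ edges in\/ $A$ such that\/ $W_0$ and\/ $V(\Delta_6)$ lie in different components of\/ $G-V(Q)-\delta$ and one of the following holds:
\begin{enumerate}[label=\upshape(\alph*)]
\item $Q$ is a cycle and\/ $\delta=\emptyset$;
\item $Q$ has at most one vertex;
\item $Q$ is a subpath of a cycle\/ $C$ of\/ $K$, and\/ $C-V(Q)$ is non-empty and lies in the component containing\/ $V(\Delta_6)$.
\end{enumerate}
\end{claim}

\begin{proof}
If the exterior of $\Delta_3$ and the interior of $\Delta_6$ lie in different faces of $K$, then a cycle of $K$ separates them and (a) holds.
Otherwise, some arc $\gamma$ in $A$ joins $\partial\Delta_3$ to $\partial\Delta_6$ and avoids $K$.
Cut $A$ open along $\gamma$.
We view the result $A^*$ as a rectangle, possibly pinched at one vertex, with $\partial\Delta_3$ at the top, $\partial\Delta_6$ at the bottom, and copies $\gamma_L$ and $\gamma_R$ of $\gamma$ on the left and on the right.

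Let $X_L$ be the set of points that can be reached from $\gamma_L$ by a route in $A^*$ crossing $K$ at most $4m$ times.
Define $X_R$ similarly.
Each of these sets is connected and is the closure of a union of components of $A^*\setminus K$.

For $4\leq j\leq6$, put $A_j=\Delta_{j-1}\setminus\inte\Delta_j$.
A \emph{$j$-passage} is an arc in $A_j$ from $\partial\Delta_{j-1}$ to $\partial\Delta_j$ that avoids $K$.
It crosses only dirty edges, so it can be shortened within $\Delta_{j-1}$ to a route of length at most $m$.
Hence it starts on an active side of $\Delta_{j-1}$.
The arc $\gamma$ contains a $j$-passage.
Following the routes from \ref{S3} until they first meet $\gamma$, we obtain the following.
\begin{enumerate}[label=($*$)]
\item\label{star} The initial point of every $j$-passage lies in $X_L\cup X_R$, and so does the vertex in $\partial\Delta_{j-1}\cap\partial\Delta_j$, if there is one.
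\end{enumerate}

Suppose that $X_L$ and $X_R$ intersect.
Then they share a vertex or a point outside $K$.
So some curve in $A^*$ from $\gamma_L$ to $\gamma_R$ passes through at most one vertex and crosses at most $8m$ edges of $K$.
Closed up along $\gamma$, it goes once around $A$ and thus separates $W_0$ from $V(\Delta_6)$.
Let $Q$ consist of the vertex on the curve, if there is one.
Let $\delta$ consist of the edges of $K$ that the curve crosses and all dirty edges.
Then (b) holds.

Assume from now on that $X_L\cap X_R=\emptyset$.
The frontier of $X_L$ in $A^*$ is a subgraph of $K$ that separates $\gamma_L$ from $\gamma_R$.
It therefore contains a path $P_L$ from the top to the bottom, possibly a single vertex.
The routes defining $X_L$ do not cross this frontier, so $X_L$ lies on $P_L$ or to its left.
In the same way, we find a path $P_R\subseteq X_R$ such that $X_R$ lies on $P_R$ or to its right.
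The two paths are disjoint, and no point strictly between them belongs to $X_L\cup X_R$.
By \ref{star}, the pinch vertex, if any, is not such a point.
So the part of $A^*$ between $P_L$ and $P_R$, including both, is a closed disc $\Sigma$.

For $j\in\{4,6\}$, there is a $P_L$--$P_R$ path of $K$ in $\Sigma\cap A_j$.
Otherwise, some arc in $\Sigma$ would go from the top to the bottom while avoiding $P_L$, $P_R$, and $K\cap A_j$.
It would contain a $j$-passage strictly between $P_L$ and $P_R$, contrary to \ref{star}.

Take one such path for $j=4$ and one for $j=6$.
Their only possible common vertex is the one in $\partial\Delta_4\cap\partial\Delta_5$.
By \ref{star} for $j=5$, it can only be an end of both.
So one of the two paths runs above the other in $\Sigma$.
Call the upper one $Q$ and the lower one $Q'$.
Together with subpaths of $P_L$ and $P_R$, they form a cycle $C$ of $K$.

Join the ends of $Q$ to $\gamma_L$ and $\gamma_R$ by routes as in the definitions of $X_L$ and $X_R$.
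Let $\delta$ consist of the at most $8m$ edges of $K$ that these routes cross and all dirty edges.
As before, $Q$ and the two routes close up to a curve going once around $A$, so deleting $V(Q)$ and $\delta$ separates $W_0$ from $V(\Delta_6)$.
No edge of $C\cup P_L\cup P_R$ belongs to $\delta$.
At least one end of $Q'$ is not on $Q$.
From this end, $P_L$ or $P_R$ continues down to $N(\Delta_6)$ without meeting $Q$.
Thus (c) holds.
\end{proof}

\subsection{Redrawing Behind the Barrier}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $Q$ and $\delta$ from Claim~\ref{claim:barrier}.
Let $W$ and $Y$ be the vertex sets of the components of $G-V(Q)-\delta$ containing $W_0$ and $V(\Delta_6)$, respectively.
As long as some edge of $\delta$ does not join $W$ to $Y$, remove it from $\delta$ and update $W$ and $Y$.
Afterwards, if case (b) holds and $Q$ is a vertex with no neighbor in $Y$, replace $Q$ by the empty graph and update $W$.
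These changes preserve the conclusion of the claim.
Now every edge of $\delta$ joins $W$ to $Y$, and $\delta$ is the set of edges from $W$ to vertices outside $W\cup V(Q)$.

By \eqref{eq:outside}, every edge crossed in $D$ belongs to $E(W)$.
On the other hand, $E(W)$ is disjoint from $E(\Delta_6)$, since an edge of $E(\Delta_6)$ has an end in $Y$ and is not in $\delta$.
In particular, $e\notin E(W)$.

Let $F=(V(\Delta_0)\cup\{z\})\setminus V(\Delta_7)$.
The edges of $G[F]$ belong to $E(\Delta_0)\setminus E(\Delta_7)$, so they are crossed at most $m$ times in total in $D_e$.
The set $F$ contains $V(Q)$, and by \eqref{eq:outside} it contains
\[T=(Y\setminus V(\Delta_6))\cup L_7\subseteq Y.\]
The set $T$ is connected.
Indeed, a path in $G[Y]$ from a vertex of $Y\setminus V(\Delta_6)$ to $V(\Delta_6)$ first reaches $N(\Delta_6)$, and every vertex of $N(\Delta_6)$ has a neighbor in $L_7$.
Since the edges of $\delta$ lie in $A$, their ends in $Y$ belong to $T$.

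We apply Lemma~\ref{lem:graft} with $\Gamma=D$ and $\Gamma'=D_e$.
In case (a), we take $C=Q$.
In case (c), the vertices of $C-V(Q)$ belong to $T$, so $G[T]$ contains the required paths.
In case (b), we first create a suitable cycle $C$ by a local change in both drawings.
If $Q$ is empty, attach a small uncrossed triangle $C$ at a vertex of $T$.
If $Q$ is a vertex $p$, then $p$ has a neighbor in $Y$.
It then has a neighbor in $T$ as well, because a vertex of $N(\Delta_6)$ has a neighbor in $L_7$.
Subdivide an edge from $p$ to $T$ by a vertex $y$ very close to $p$, double the edge $py$, and let $C$ be the resulting cycle of length $2$.
In both situations, the required paths run through $T$, and the modified graph contains a subdivision of $G$.

In the drawing given by Lemma~\ref{lem:graft}, all crossings are between edges of $E(W)$.
At least $\mu_e(\Delta_7)/2$ of the fewer than $c$ crossings of $D_e$ involve an edge of $E(\Delta_7)$, and none of these is between two edges of $E(W)$.
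Therefore,
\[c=\crn(G)<c-\tfrac12\mu_e(\Delta_7)+m|\delta|+\tfrac12|\delta|^2.\]
As $|\delta|\leq9m$, this gives $\mu_e(\Delta_7)<18m^2+81m^2=99m^2$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For a region $\Delta$, let $M(\Delta)=\max_{e\in E(\Delta)}\mu_e(\Delta)$, so that $0\leq M(\Delta)<2c$.
We may assume that Lemma~\ref{lem:start} provides a region.
Starting from it, we proceed in rounds.

Let $\Delta_0$ be the region at the start of a round, and put $M=M(\Delta_0)$ and $m=\lfloor\sqrt M/10\rfloor$.
Apply Lemma~\ref{lem:successor} seven times to obtain consecutive $m$-successors $\Delta_1,\ldots,\Delta_7$.
If some application returns an upper bound on pathwidth instead, we stop.
Otherwise, the next round starts with $\Delta_7$.

Let $e\in E(\Delta_7)$.
By Lemma~\ref{lem:main}, either $\mu_e(\Delta_7)<\mu_e(\Delta_0)-m\leq M-m$ or $\mu_e(\Delta_7)<99m^2\leq M-m$.
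Hence
\[0\leq M(\Delta_7)\leq M-m-1<M-\tfrac1{10}\sqrt M,\]
which implies $\sqrt{M(\Delta_7)}<\sqrt M-\frac1{20}$.
So at most $20\sqrt{2c}$ rounds are completed, and Lemma~\ref{lem:successor} is applied $O(\sqrt c)$ times.

The number $n$ of boundary vertices is initially $O(c\log 2c)$, and each application increases it by $O(c\log cn)$.
By induction, it stays below $\kappa c^2$ for a sufficiently large absolute constant $\kappa$.
Thus every application has $\ell=O(c\log 2c)$.
The passage from $G$ to the first region, and from each region to its successor, lowers the pathwidth by $O(c\log 2c)$.
The last region has pathwidth $O(c\log 2c)$.
We conclude that $\pw(G)=O(c^{3/2}\log 2c)$.
\end{proof}

\section{Open Problem}
\label{sec:open}

A factor of $O(\sqrt k\log k)$ separates Theorem~\ref{thm1} from the constructions in~\cite{Hl02}.
We expect the lower bound to be the correct one.

\begin{conjecture}
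Every\/ $k$-crossing-critical graph has pathwidth\/ $O(k)$.
\end{conjecture}

The factor $\sqrt k$ comes from Lemma~\ref{lem:main}, where $O(m)$ edges are rerouted at a price of $O(m)$ crossings each.
A version of that lemma with $m(\log 2c)^{O(1)}$ in place of $99m^2$ would make the number of rounds polylogarithmic, and so it would prove the conjecture up to a polylogarithmic factor.

\end{document}
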